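# Exact Total Cross Sections for the Production of Higgs Bosons with Charginos, Neutralinos and Charged Higgs Pairs in the MSSM

Claude

*Autonomous unpublished manuscript*

## Abstract

Four reactions are treated at tree level:

1. $e^-e^+\to H^-\tilde\chi_1^+\tilde\chi_1^0$
2. $e^-e^+\to h\,\tilde\chi_1^+\tilde\chi_1^-$
3. $e^-e^+\to h\,\tilde\chi_1^0\tilde\chi_1^0$
4. $e^-e^+\to h\,H^+H^-$

Their total cross sections have so far been found by numerical integration. Here the phase space is integrated analytically, keeping all final masses, complex couplings, fixed widths, longitudinal beam polarization and every interference term. Any Dalitz plot integral with two propagators is shown to be a finite sum of residues of one kernel, built from the logarithm of the elliptic gamma function.

This gives closed formulas for reaction 4, for reaction 2 with right-handed electrons, and for reactions 1–3 with heavy sleptons. For arbitrary slepton masses the cross sections are geometrically convergent series of such formulas, with a proved error bound.

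## Introduction

The associated production of a Higgs boson with a pair of heavy particles measures couplings that are out of reach in Higgs decays. Hegab [1] computed the four reactions above numerically, diagram by diagram and in total, at a few values of $\tan\beta$ and $M_2$.

The most detailed study of reaction 2 that we know is by Ferrera and Mele [2]. They obtained the Higgs momentum distribution analytically for a heavy sneutrino, and the total cross section numerically. Reaction 3 was tabulated by Datta, Djouadi and Kneur [3], who also gave a Dalitz density for Higgs radiation off a scalar pair. Reaction 4 was studied numerically in [4]. The Dalitz density of the related reaction $e^+e^-\to t\bar th$ is long known [5], and analytic distributions for massive $2\to3$ scattering were recently discussed in [6].

The last integration is difficult because the Dalitz plot of three massive particles is bounded by an elliptic curve. The closest results on it are these.

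- Davydychev and Delbourgo [7] expressed the area of the plot through Jacobi zeta functions.
- The integral with two propagators is a cut of the two-loop kite graph. Broadhurst [8] gave its *energy derivative* in complete elliptic integrals, which leaves one integration. Giroux, Pokraka, Porkert and Sohnle [9] solved the five-mass kite family by differential equations, in iterated integrals on two tori.
- For three equal masses, Lee, Lyubyakin and Stotsky [10] reduced the cross section of $e^-\gamma\to e^-e^-e^+$ to a single integral over elliptic integrals.

We evaluate the Dalitz integral itself, for any numerator and any real or complex poles, with no integration left. To our knowledge this formula and the resulting cross sections are new. The use of expansions on the torus follows Bloch and Vanhove [11]. The special function is due to Ruijsenaars [12]. The Fierz form of slepton exchange is taken from work on chargino pair production [13].

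**Outline.** Part One derives the integration formula. Part Two applies it to reactions 1–3 (Section 2) and to reaction 4 (Section 3). The couplings are listed in the Appendix.

# Part One: Theoretical Framework

## 1. Three Body Kinematics

### 1.1 Invariants and cross section

The beams $e^-(p_1)$ and $e^+(p_2)$ are massless. The final particles have momenta $k_j$ and masses $m_j>0$, and $W=\sqrt s>m_1+m_2+m_3$. In this section $(i,j,l)$ is a permutation of $(1,2,3)$. With $s_j=(k_i+k_l)^2$, the center-of-mass energies and dot products are

$$E_j=\frac{s+m_j^2-s_j}{2W},\qquad k_i\cdot k_l=\frac{s_j-m_i^2-m_l^2}{2},\qquad \sum_j s_j=s+\sum_j m_j^2 .\tag{1.1}$$

For electron chirality $\eta=L,R$,

$$\sigma_\eta=\frac{\varsigma}{256\pi^3s^2}\iint_\Omega ds_1ds_2\,\langle|\mathcal M|^2\rangle .\tag{1.2}$$

Here $\Omega$ is the Dalitz plot, final spins are summed, and $\langle\ \rangle$ is the average over the beam direction $\mathbf n$ at fixed final momenta. The factor $\varsigma$ is $\frac12$ for reaction 3 and $1$ otherwise. For beam polarizations $P_\mp$,

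$$\sigma=\tfrac14(1-P_-)(1+P_+)\sigma_L+\tfrac14(1+P_-)(1-P_+)\sigma_R .$$

For each $j$ put

$$r_1=(m_i-m_l)^2,\quad r_2=(m_i+m_l)^2,\quad r_3=(W-m_j)^2,\quad r_4=(W+m_j)^2,$$

and $P_j(x)=\prod_a(x-r_a)$. The variable $s_j$ ranges over $I_j=[r_2,r_3]$.

The plot is bounded by the Kibble cubic $\Phi(s_1,s_2)=0$, with $\Phi>0$ inside [7]. As a quadratic in $s_2$, $\Phi$ has leading coefficient $-s_1$ and discriminant $P_1(s_1)$. The same holds with $1\leftrightarrow2$. On the boundary, therefore,

$$(\partial\Phi/\partial s_2)^2=P_1(s_1),\qquad(\partial\Phi/\partial s_1)^2=P_2(s_2).\tag{1.3}$$

### 1.2 The boundary of the Dalitz plot

The product

$$Q_+=(r_4-r_2)(r_3-r_1)=(W+m_1+m_2+m_3)(W+m_1-m_2-m_3)(W-m_1+m_2-m_3)(W-m_1-m_2+m_3)$$

does not depend on $j$. Neither does $Q_-=(r_3-r_2)(r_4-r_1)$, which follows from $Q_+$ by reversing the signs of the three masses. Define

$$k^2=\frac{Q_-}{Q_+}\in(0,1),\qquad \ell=\frac{\pi K'}{K},\qquad\Lambda=\frac{\pi\sqrt{Q_+}}{2K},\tag{1.4}$$

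where $K$ and $K'$ are the complete elliptic integrals of modulus $k$ and $\sqrt{1-k^2}$.

The nonconstant solution of $\Lambda^2X_j'(\theta)^2=P_j(X_j)$ with $X_j(0)=r_2$ is given by ([14], formula 254.00)

$$\operatorname{sn}^2\frac{K\theta}{\pi}=\frac{(r_3-r_1)(X_j-r_2)}{(r_3-r_2)(X_j-r_1)} .\tag{1.5}$$

So $X_j$ is an even elliptic function of order two, with periods $2\pi$ and $2i\ell$. The real axis covers $I_j$ twice per period. Any $x\notin I_j$, including $\infty$, is therefore attained at $\theta=i\ell\pm\psi_j(x)$ with $|\operatorname{Im}\psi_j|<\ell$. Since $\operatorname{sn}(u+iK')=1/(k\operatorname{sn}u)$,

$$\operatorname{sn}^2\frac{K\psi_j(x)}{\pi}=\frac{(r_4-r_2)(x-r_1)}{(r_4-r_1)(x-r_2)} .\tag{1.6}$$

This fixes $\psi_j$ up to sign and multiples of $2\pi$, so $\cos n\psi_j(x)$ is holomorphic on the Riemann sphere outside $I_j$. We write $\varphi_j=\psi_j(\infty)\in(0,\pi)$. The differential equation and $\psi_j(r_4)=\pi$ give

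$$\psi_j(x)=\varphi_j+\Lambda\int_x^\infty\frac{d\xi}{\sqrt{P_j(\xi)}}=\varphi_j+\frac\Lambda x+\cdots\qquad(x>r_4).\tag{1.7}$$

The boundary of $\Omega$ is a smooth oval, because the zeros of $P_1$ are simple. Travel along it according to

$$\Lambda\frac{ds_1}{d\theta}=\frac{\partial\Phi}{\partial s_2},\qquad\Lambda\frac{ds_2}{d\theta}=-\frac{\partial\Phi}{\partial s_1},$$

starting where $s_1$ is smallest. The motion is counterclockwise. By (1.3), $s_1=X_1(\theta)$ and $s_2=X_2(\theta-\theta_0)$, where $\theta_0\in[0,\pi]$ marks the minimum of $s_2$.

At that minimum, particles 1 and 3 have equal velocities. With the roots for $j=1$, this gives

$$s_1-r_2=\frac{m_3[s-(m_1+m_2+m_3)^2]}{m_1+m_3},\qquad s_1-r_1=\frac{m_3[s-(m_1-m_2+m_3)^2]}{m_1+m_3}.$$

Substituting in (1.5) and cancelling common factors,

$$\operatorname{sn}^2\frac{K\theta_0}{\pi}=\frac{(W+m_3)^2-(m_1+m_2)^2}{(W+m_3)^2-(m_1-m_2)^2}.$$

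This is (1.6) for $j=3$ and $x=\infty$. Hence the boundary is

$$s_1=X_1(\theta),\qquad s_2=X_2(\theta-\varphi_3),\qquad0\le\theta\le2\pi .\tag{1.8}$$

### 1.3 The integration formula

Let $f$ and $g$ be rational functions without poles on $I_1$ and $I_2$ respectively. Let $\hat f,\hat g$ be their primitives on these intervals, and expand

$$\hat f(X_1(\theta))=\sum_{n\ge0}F_n\cos n\theta,\qquad\hat g(X_2(\theta))=\sum_{n\ge0}G_n\cos n\theta .$$

Both functions are analytic in $\theta$, so the coefficients decrease exponentially. Green's theorem and (1.8) give

$$\iint_\Omega f(s_1)g(s_2)\,ds_1ds_2=\oint\hat f\,d\hat g=\pi\sum_{n\ge1}nF_nG_n\sin n\varphi_3 .\tag{1.9}$$

To find $F_n$, integrate $f(X_1)X_1'e^{in\theta}$ around a period rectangle with $0\le\operatorname{Im}\theta\le2\ell$. The vertical sides cancel, and the horizontal sides give $-i\pi nF_n(1-e^{-2n\ell})$.

Inside the rectangle, the two points above $x$ are $i\ell\pm\psi_1(x)$, and their factors $e^{in\theta}$ add up to $2e^{-n\ell}\cos n\psi_1(x)$. The residues thus sum to $2e^{-n\ell}f_n$, where

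$$f_n=\sum_{x_0}\operatorname*{Res}_{x=x_0}f(x)\cos n\psi_1(x).\tag{1.10}$$

The sum runs over the poles of $f$ and $\infty$. The residue at $\infty$ is minus the coefficient of $1/x$.

It follows that $nF_n=-2f_n/\sinh n\ell$, and similarly for $G_n$. The labelling of the particles was arbitrary, so

$$\iint_\Omega f(s_i)g(s_j)\,ds_1ds_2=4\pi\sum_{n\ge1}\frac{\sin n\varphi_l}{n\sinh^2n\ell}\,f_n\,g_n ,\tag{1.11}$$

with $f_n$ formed from $\psi_i$ and $g_n$ from $\psi_j$. By partial fractions, the following entries and their derivatives cover every rational $f$.

| $f(x)$ | $f_n$ |
|---|---|
| $1/(x-x_0)$ | $\cos n\psi(x_0)-\cos n\varphi$ |
| $1/(x-x_0)^2$ | $\partial_{x_0}\cos n\psi(x_0)$ |
| $1$ | $n\Lambda\sin n\varphi$ |
| $x^a$ | minus the coefficient of $x^{-a-1}$ in $\cos n\psi(x)$, from (1.7) |

The sum over $n$ can be carried out. Put $p=e^{-2\ell}$ and use $\sinh^{-2}n\ell=4\sum_m mp^{mn}$. For $|\operatorname{Im}w|<2\ell$,

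$$\mathcal L(w)\equiv\sum_{n\ge1}\frac{\sin nw}{n\sinh^2n\ell}=2i\sum_{m\ge1}m\left[\ln(1-p^me^{iw})-\ln(1-p^me^{-iw})\right],\tag{1.12}$$

with principal logarithms. In terms of the elliptic gamma function [12], $\mathcal L(w)=-2i\ln\Gamma(pe^{iw};p,p)$.

The first series converges locally uniformly, so residues may be taken term by term. Using $4\sin a\cos b\cos c=\sum_{\pm,\pm}\sin(a\pm b\pm c)$ and linearity, (1.11) becomes the following statement.

**Theorem 1.** *Let $R(x,y)$ be a polynomial divided by a product $u(x)v(y)$ of polynomials, where $u$ has no zero on $I_i$ and $v$ has none on $I_j$. Then*

$$\iint_\Omega R(s_i,s_j)\,ds_1ds_2=\sum_{x_0,\,y_0}\operatorname*{Res}_{x=x_0}\operatorname*{Res}_{y=y_0}R(x,y)\,\mathcal K_{ij}(x,y),\tag{1.13}$$

*where*

$$\mathcal K_{ij}(x,y)=\pi\sum_{\pm,\pm}\mathcal L\big(\varphi_l\pm\psi_i(x)\pm\psi_j(y)\big).\tag{1.14}$$

*The sums in (1.13) are finite. They run over the zeros of $u$ and $v$, and over $\infty$.*

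For example, the interference of two propagators with real or complex masses is

$$\iint_\Omega\frac{ds_1ds_2}{(s_1-x)(s_2-y)}=\mathcal K_{12}(x,y)-\mathcal K_{12}(x,\infty)-\mathcal K_{12}(\infty,y)+\mathcal K_{12}(\infty,\infty).$$

The terms of the second series in (1.12) fall off like $mp^m$ throughout the strip, however narrow the resonances are. For $W=1$ TeV and masses $200$, $200$ and $125$ GeV, (1.4) gives $p\approx0.02$.

As a check, take $f=g=1$. The area of the plot is

$$4\pi\Lambda^2\sum_{n\ge1}\frac{n\sin n\varphi_1\sin n\varphi_2\sin n\varphi_3}{\sinh^2n\ell},$$

which is symmetric in the masses. Let $\delta W=W-m_1-m_2-m_3\to0$ and write $w_0=Wm_1m_2m_3$. Only $n=1$ survives, with

$$\Lambda^2\simeq16w_0,\qquad \frac1{\sinh^2\ell}\simeq\frac{k^4}{64},\qquad k^2\simeq\frac{\delta W}{2w_0}\prod_{i<j}(m_i+m_j),\qquad\sin\varphi_l\simeq\frac{2\sqrt{w_0}}{(m_i+m_l)(m_j+m_l)} .$$

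The result is $2\pi\sqrt{w_0}\,\delta W^2$, the known nonrelativistic area.

# Part Two: Phenomenological Calculations

## 2. Production of a Higgs Boson with Charginos and Neutralinos

### 2.1 Feynman diagrams

Reactions 1–3 are treated together. Particle 1 is the fermion, particle 2 the antifermion, and particle 3 the Higgs boson. There are five classes of diagrams:

- **(a), (b)** A pair is produced by $\gamma$, $Z$ or slepton exchange. The Higgs boson is then emitted from line 1 or line 2, through an intermediate fermion of mass $m'_l$.
- **(c)** $Z^*\to hZ^*$, followed by the decay of the second $Z^*$.
- **(d)** The Higgs boson is produced with a virtual scalar $S$, which decays to the pair.
- **(e)** The Higgs boson is emitted from the exchanged slepton.

| Reaction | Particles 1, 2, 3 | Intermediate fermion in (a); in (b) | $S$ |
|---|---|---|---|
| 1 | $\tilde\chi_1^+,\ \tilde\chi_1^0,\ H^-$ | $\tilde\chi^0_l$; $\tilde\chi^\pm_l$ | $H^+$ |
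| 2 | $\tilde\chi_1^+,\ \tilde\chi_1^-,\ h$ | $\tilde\chi^\pm_l$; $\tilde\chi^\pm_l$ | $A$ |
| 3 | $\tilde\chi_1^0,\ \tilde\chi_1^0,\ h$ | $\tilde\chi^0_l$; $\tilde\chi^0_l$ | $A$ |

Class (c) is absent in reaction 1. These are the 28, 13 and 24 diagrams of [1], the last number being counted up to exchange of the identical neutralinos.

With $V=\gamma,Z$, the vertices are as follows.

| Vertex | Factor |
|---|---|
| $Vee$ | $-ig^V_\eta\gamma^\mu P_\eta$ |
| $V$ with two charginos or neutralinos | $-i\gamma^\mu G^V$ |
| particle 3, or $S$, with two fermions | $-iY$, or $-iY^S$ |
| $hZZ$ | $i\kappa g^{\mu\nu}$ |
| $V\to S(P)+{}$particle 3 | $-ic^V(P-k_3)^\mu$ |
| $e\to$ slepton + fermion $i$, or + antifermion $i$ | $-ia_iP_\eta$, or $-ib_iP_\eta$ |
| particle 3 with two sleptons | $-i\tilde\lambda$ |

Each of $G^V,Y,Y^S$ has the form $O=O^LP_L+O^RP_R$, and $\overline O$ denotes the same matrix with $P_L\leftrightarrow P_R$. If a pole falls in the physical region, the mass in that denominator is given its fixed width, $M^2\to M^2-iM\Gamma$.

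### 2.2 Matrix elements

Define

$$\epsilon^\mu=\bar v(p_2)\gamma^\mu P_\eta u(p_1),\qquad\Delta_V=\frac{g^V_\eta}{s-M_V^2},$$

$$t_1=(p_1-k_1)^2,\quad t_2=(p_2-k_2)^2,\quad u_1=(p_2-k_1)^2,\quad u_2=(p_1-k_2)^2 .$$

The Fierz identity $P_\eta u(p_1)\bar v(p_2)P_{-\eta}=\frac12P_\eta\not\!\epsilon$ brings the exchange of a slepton of mass $\tilde m$ to the form of vector exchange [13]. With the fermion signs of [15], the whole production vertex is $\not\!\epsilon\,\mathcal G$, where

$$\mathcal G_{ij}(t,u)=\sum_V\Delta_VG^V_{ij}+\frac{a_ia_j^*P_{-\eta}}{2(t-\tilde m^2)}-\frac{b_i^*b_jP_\eta}{2(u-\tilde m^2)} .\tag{2.1}$$

Subscripts 1 and 2 on couplings refer to the external fermions. In the unitary gauge, with $\bar u=\bar u(k_1)$ and $v=v(k_2)$,

$$
\begin{aligned}
\mathcal M_a&=\sum_l\frac{\bar u\,Y_{1l}(\not\!k_1+\not\!k_3+m'_l)\not\!\epsilon\,\mathcal G_{l2}(t_2,u_2)\,v}{s_2-m_l'^2},\\
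\mathcal M_b&=\sum_l\frac{\bar u\not\!\epsilon\,\mathcal G_{1l}(t_1,u_1)(m'_l-\not\!k_2-\not\!k_3)Y_{l2}\,v}{s_1-m_l'^2},\\
\mathcal M_c&=\frac{\kappa\Delta_Z}{s_3-M_Z^2}\,\bar u\Big[\not\!\epsilon+\frac{\epsilon\cdot k_3}{M_Z^2}(\not\!k_1+\not\!k_2)\Big]G^Z_{12}\,v,\\
\mathcal M_d&=-\frac{2\,\epsilon\cdot k_3}{s_3-M_S^2}\sum_V\Delta_Vc^V\,\bar u\,Y^S_{12}\,v,\qquad\qquad\mathcal M_e=\bar u\not\!\epsilon\,C_e\,v .
\end{aligned}
$$

In the last amplitude, with $\tilde m_j$ the mass of the slepton attached to line $j$,

$$C_e=\frac{\tilde\lambda}2\left[\frac{a_1a_2^*P_{-\eta}}{(t_1-\tilde m_1^2)(t_2-\tilde m_2^2)}-\frac{b_1^*b_2P_\eta}{(u_1-\tilde m_1^2)(u_2-\tilde m_2^2)}\right].$$

The Dirac equation and $2\epsilon\cdot k_3=\not\!k_3\not\!\epsilon+\not\!\epsilon\not\!k_3$ reduce the sum to three structures:

$$\mathcal M=\bar u\left[\not\!\epsilon\,C_0+\not\!k_3\not\!\epsilon\,C_1+\not\!\epsilon\not\!k_3\,C_2\right]v .\tag{2.2}$$

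The coefficients are

$$
\begin{aligned}
C_0&=\sum_l\frac{(m_1Y+m'_l\overline Y)_{1l}\,\mathcal G_{l2}}{s_2-m_l'^2}+\sum_l\frac{\mathcal G_{1l}\,(m_2\overline Y+m'_lY)_{l2}}{s_1-m_l'^2}+\frac{\kappa\Delta_ZG^Z_{12}}{s_3-M_Z^2}+C_e,\\
C_1&=\sum_l\frac{Y_{1l}\,\mathcal G_{l2}}{s_2-m_l'^2}+C_S,\qquad\qquad C_2=-\sum_l\frac{\overline{\mathcal G}_{1l}\,Y_{l2}}{s_1-m_l'^2}+C_S,\\
C_S&=\frac{\kappa\Delta_Z\,(m_1G^Z-m_2\overline{G^Z})_{12}}{2M_Z^2(s_3-M_Z^2)}-\frac{\sum_V\Delta_Vc^V\,Y^S_{12}}{s_3-M_S^2}.
\end{aligned}\tag{2.3}
$$

### 2.3 Cross sections without slepton exchange

Set $a_i=b_i=0$. This is the limit of heavy sleptons. For reaction 2 with right-handed electrons it is exact at any sneutrino mass, since the sneutrino does not couple to them.

The $C_i$ are then independent of $\mathbf n$. With $q=p_1+p_2$,

$$\langle\epsilon^\mu\epsilon^{\nu*}\rangle=\frac{2s}3\Pi^{\mu\nu},\qquad\Pi^{\mu\nu}=-g^{\mu\nu}+\frac{q^\mu q^\nu}s .$$

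After contraction with $\Pi$ only three independent momenta remain, so traces containing $\gamma_5$ vanish. Thus $\langle|\mathcal M|^2\rangle=\frac{2s}3R$, with

$$R=\sum_{\tau=L,R}\ \sum_{i,j=0}^2\left[A_{ij}\,C_i^\tau C_j^{\tau*}+B_{ij}\,C_i^\tau C_j^{-\tau*}\right].\tag{2.4}$$

Let $\Gamma_i^\mu=(\gamma^\mu,\ \not\!k_3\gamma^\mu,\ \gamma^\mu\not\!k_3)$, and let $\Gamma_i^{\mu\,\mathrm r}$ be the same products in reverse order. The symmetric matrices $A$ and $B$ are

$$A_{ij}=\tfrac12\Pi_{\mu\nu}\mathrm{Tr}\big[(\not\!k_1+m_1)\Gamma_i^\mu\not\!k_2\Gamma_j^{\nu\,\mathrm r}\big],\qquad B_{ij}=-\tfrac{m_2}2\Pi_{\mu\nu}\mathrm{Tr}\big[(\not\!k_1+m_1)\Gamma_i^\mu\Gamma_j^{\nu\,\mathrm r}\big].$$

They follow from two contractions:

$$\Pi_{\mu\nu}\gamma^\mu\gamma^\nu=-3,\qquad\Pi_{\mu\nu}\gamma^\mu\not\!k\gamma^\nu=\not\!k+\frac{2k\cdot q}{s}\not\!q .$$

Write $(ij)=k_i\cdot k_j$ and $[ij]=(ij)+2E_iE_j$. Then:

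| $ij$ | $A_{ij}$ | $B_{ij}$ |
|---|---|---|
| 00 | $2[12]$ | $6m_1m_2$ |
| 01 | $2m_1[23]$ | $6m_2(13)$ |
| 02 | $-6m_1(23)$ | $-2m_2[13]$ |
| 11 | $4(13)[23]-2m_3^2[12]$ | $6m_1m_2m_3^2$ |
| 22 | $4(23)[13]-2m_3^2[12]$ | $6m_1m_2m_3^2$ |
| 12 | $4(12)(E_3^2-m_3^2)-\frac12(A_{11}+A_{22})$ | $-2m_1m_2[33]$ |

The entry $A_{12}$ comes from $\Gamma_1^\mu+\Gamma_2^\mu=2k_3^\mu$, which gives $A_{11}+2A_{12}+A_{22}=8(12)(E_3^2-m_3^2)$.

As a check, keep only classes (a) and (b), with one fermion of mass $m$ and $Y=\mathcal G=1$. Put $D_j=s_j-m^2$ and $\Sigma=1/D_1+1/D_2$. Then $C_0=2m\Sigma$, $C_1=1/D_2$, $C_2=-1/D_1$, and (2.4) becomes

$$\frac R4=(D_1+D_2)\Sigma+(4m^2-m_3^2)\left[(s+2m^2)\Sigma^2+2\Sigma\right]+\frac{2m_3^2(s-4m^2+m_3^2)}{D_1D_2}.$$

This is the known vector-current density of $t\bar th$ production [5].

By (1.1), all entries of $A$ and $B$ are polynomials in any two of the $s_j$. By (2.3), each term of $R$ contains two propagators. Assign each term to a pair $(s_i,s_j)$ that contains the variables of both propagators, and eliminate the third invariant from its numerator. This gives $R=\sum_{i<j}R_{ij}(s_i,s_j)$, and Theorem 1 applies to each $R_{ij}$.

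**Theorem 2.** *Without slepton exchange, the total cross sections of reactions 1–3 are*

$$\sigma_\eta=\frac{\varsigma}{384\pi^3s}\sum_{i<j}\ \sum_{x_0,\,y_0}\operatorname*{Res}_{x=x_0}\operatorname*{Res}_{y=y_0}R_{ij}(x,y)\,\mathcal K_{ij}(x,y).\tag{2.5}$$

*The poles lie at $m_l'^2$ in $s_1$ and $s_2$, at $M_Z^2$ and $M_S^2$ in $s_3$, at their complex conjugates if widths are present, and at $\infty$.*

### 2.4 Cross sections with slepton exchange

Now let the slepton masses be any positive numbers. If $k_{jT}$ is the momentum transverse to the beam, then

$$t_j+u_j=m_j^2+s_j-s\in(-s,0),\qquad t_ju_j=m_j^2s_j+s\,k_{jT}^2>0 .\tag{2.6}$$

Hence all four momentum transfers lie in $(-s,0)$.

Let $T_N$ be the Chebyshev polynomial of degree $N\ge1$. In every slepton propagator, whether in a $t_j$ or a $u_j$, make the replacement

$$\frac1{t-\tilde m^2}\ \longrightarrow\ \frac1{t-\tilde m^2}\left[1-\frac{T_N(1+2t/s)}{T_N(1+2\tilde m^2/s)}\right].\tag{2.7}$$

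The bracket vanishes at $t=\tilde m^2$, so the right side is a polynomial in $t$. Call the resulting amplitude $\mathcal M^{(N)}$ and its cross section $\sigma^{(N)}_\eta$. The same replacement in a single diagram $d$ defines $\sigma_{\eta,d}^{(N)}$.

**These cross sections have closed forms.** The spin sum of $|\mathcal M^{(N)}|^2$ contains a term linear in $\varepsilon(p_1,p_2,k_1,k_2)$. That term is odd under reflection of $\mathbf n$ in the plane of the final momenta, so it averages to zero.

The rest is a polynomial in $\mathbf k_1\cdot\mathbf n$ and $\mathbf k_2\cdot\mathbf n$. Its average follows from

$$\langle(\mathbf v\cdot\mathbf n)^{2a}\rangle=\frac{|\mathbf v|^{2a}}{2a+1},\qquad\langle(\mathbf v\cdot\mathbf n)^{2a+1}\rangle=0,$$

applied to linear combinations $\mathbf v$ of $\mathbf k_1$ and $\mathbf k_2$. Each term is then a polynomial in the $s_j$ times at most two of the propagators of Theorem 2. So Theorem 1 evaluates $\sigma^{(N)}_\eta$ and every $\sigma^{(N)}_{\eta,d}$.

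**The error can be bounded.** For the lightest exchanged slepton, define

$$\rho=\frac{\sqrt{\tilde m^2+s}-\tilde m}{\sqrt{\tilde m^2+s}+\tilde m}<1,\qquad\delta_N=\frac1{T_N(1+2\tilde m^2/s)}=\frac{2\rho^N}{1+\rho^{2N}}<1 .$$

By (2.6), $|T_N(1+2t/s)|\le1$, so each bracket in (2.7) differs from 1 by at most $\delta_N$. A diagram contains at most two brackets. At every point of phase space, therefore,

$$|\mathcal M_d-\mathcal M^{(N)}_d|\le\left[(1-\delta_N)^{-2}-1\right]|\mathcal M^{(N)}_d|,\qquad|\mathcal M_d^{(N)}|\le4|\mathcal M_d| .$$

By (1.2), $\sqrt{\sigma_\eta}$ is an $L^2$ norm of the amplitude. The triangle inequality then gives the following result.

**Theorem 3.** *For arbitrary slepton masses and any energy above threshold, each $\sigma_\eta^{(N)}$ of reactions 1–3 is a finite sum of residues of the kernels (1.14), and*

$$\left|\sqrt{\sigma_\eta}-\sqrt{\sigma_\eta^{(N)}}\right|\le\left[(1-\delta_N)^{-2}-1\right]\sum_d\sqrt{\sigma^{(N)}_{\eta,d}}=O(\rho^N),\tag{2.8}$$

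*where $d$ runs over the slepton diagrams. In particular, the series*

$$\sigma_\eta=\sigma_\eta^{(1)}+\sum_{N\ge1}\big(\sigma_\eta^{(N+1)}-\sigma_\eta^{(N)}\big)$$

*converges geometrically.*

The bound itself consists of closed forms. The ratio satisfies $\rho<0.39$ for $\tilde m\ge W/2$ and $\rho<0.18$ for $\tilde m\ge W$.

## 3. Production of a Light Neutral Higgs Boson with a Pair of Charged Higgs Bosons

### 3.1 Feynman diagrams and matrix elements

Take particles 1, 2, 3 to be $H^+,H^-,h$, with $m=m_{H^\pm}>M_Z/2$. In four of the five diagrams, $h$ is radiated from $H^\pm$ through the vertex $-i\lambda_H$. In the fifth it is radiated from the $Z$ boson.

Put $z=M_Z^2$, $D_j=s_j-m^2$ and $\Sigma=1/D_1+1/D_2$. Since $\epsilon\cdot q=0$, the amplitude is $\mathcal M=\epsilon\cdot J$, with

$$J=\mathcal A\left(\frac{2k_1}{D_1}-\frac{2k_2}{D_2}\right)+\mathcal B\,\frac{k_1-k_2}{s_3-z},\qquad\mathcal A=\lambda_H\sum_V\Delta_Vc^V,\qquad\mathcal B=\kappa\Delta_Zc^Z .$$

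Here $c^V$ are the couplings for $S=H^+$. Again $\langle|\mathcal M|^2\rangle=\frac{2s}3R$, now with $R=|\mathbf J|^2$ in the center-of-mass frame. In that frame

$$4|\mathbf k_{1,2}|^2=\frac{(s-D_{1,2})^2}s-4m^2,\qquad4|\mathbf k_1+\mathbf k_2|^2=\frac{(D_1+D_2)^2}s-4m_h^2,$$

and $D_1+D_2=s+m_h^2-s_3$. These relations give

$$
\begin{aligned}
R={}&|\mathcal A|^2\left[(s-4m^2)\Sigma^2-4\Sigma+\frac{4m_h^2}{D_1D_2}\right]+\frac{2\operatorname{Re}(\mathcal A\mathcal B^*)}{s_3-z}\left[\frac{s+m_h^2+s_3-8m^2}2\,\Sigma-2\right]\\
&+\frac{|\mathcal B|^2}{(s_3-z)^2}\left[s_3-4m^2+\frac{(s_1-s_2)^2}{4s}\right].
\end{aligned}\tag{3.1}
$$

Each bracket vanishes at threshold, as it must.

### 3.2 Cross section

The plot is symmetric under $s_1\leftrightarrow s_2$, and $\varphi_1=\varphi_2$. Under the integral, the coefficient of $|\mathcal A|^2$ in (3.1) may therefore be replaced by

$$\frac{2(s-4m^2)}{D_1^2}+\frac{2(s-4m^2+2m_h^2)}{D_1D_2}-\frac8{D_1},$$

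and that of $2\operatorname{Re}(\mathcal A\mathcal B^*)$ by

$$\frac{s+m_h^2+z-8m^2}{D_1(s_3-z)}+\frac1{D_1}-\frac2{s_3-z}.$$

At fixed $s_3$, the difference $s_1-s_2$ is uniformly distributed between $\pm\sqrt{P_3(s_3)}/s_3$. The last bracket of (3.1) thus averages to $U(s_3)$, where

$$U(x)=\left(1-\frac{4m^2}x\right)\left(x+\frac{(x-s-m_h^2)^2-4sm_h^2}{12s}\right).$$

The function $U(x)/(x-z)^2$ has a double pole at $z$ and a simple pole at $0$, and it tends to $1/(12s)$ at infinity. Also $\psi_3(0)=0$, because $r_1=0$ for $j=3$.

The entries needed from the table in Section 1.3 are therefore

$$e_n=n\Lambda\sin n\varphi_1,\qquad\bar e_n=n\Lambda\sin n\varphi_3,\qquad c_n(z)=\cos n\psi_3(z)-\cos n\varphi_3,$$

$$d_n=\cos n\psi_1(m^2)-\cos n\varphi_1,\qquad d_n'=\partial_x\cos n\psi_1(x)\big|_{x=m^2},$$

$$g_n=\frac{\bar e_n}{12s}-\frac{m^2(s-m_h^2)^2}{3sz^2}(1-\cos n\varphi_3)+\frac{d}{dz}\big[U(z)c_n(z)\big].$$

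Inserting them in (1.11) gives the result.

**Theorem 4.** *The complete tree-level cross section of $e^-e^+\to hH^+H^-$ is*

$$
\begin{aligned}
\sigma_\eta=\frac1{96\pi^2s}\sum_{n\ge1}\frac1{n\sinh^2n\ell}\Big\{&|\mathcal A|^2\sin n\varphi_3\left[2(s-4m^2)d_n'e_n+2(s-4m^2+2m_h^2)d_n^2-8d_ne_n\right]\\
&+2\operatorname{Re}(\mathcal A\mathcal B^*)\sin n\varphi_1\left[(s+m_h^2+z-8m^2)d_nc_n+d_n\bar e_n-2e_nc_n\right]\\
&+|\mathcal B|^2\sin n\varphi_1\;e_ng_n\Big\}.
\end{aligned}\tag{3.2}
$$

*By (1.12), this is a finite combination of values of $\mathcal L$ and its derivatives.*

## 4. Conclusion

The numerical cross sections of [1–4] are replaced by formulas valid for any masses and couplings, at any energy above threshold.

| Reaction | Conditions | Result |
|---|---|---|
| 4 | any beam polarization | closed form (3.2) |
| 2 | right-handed electrons, any sneutrino mass | closed form (2.5) |
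| 1, 2, 3 | heavy sleptons | closed form (2.5) |
| 1, 2, 3 | any slepton masses | series of closed forms, with the bound (2.8) |

Theorem 1 does not depend on the model. It also integrates the Born cross sections of $e^+e^-\to t\bar th$ and $e^+e^-\to Zhh$, and tree-level decays into three massive particles with interfering resonances.

The results have three limits. They hold at tree level, with a massless electron and fixed widths. For light sleptons we have a convergent series but no finite formula. The checks reported are analytic, and no comparison with the tables of [1] has been made.

## Appendix: Feynman Rules

The mixing matrices $U,V,N$ and the angles $\alpha,\beta$ follow Gunion and Haber [16]. We write $s_W,c_W,t_W$ for the sine, cosine and tangent of the weak angle, and $g_Z=g/c_W$. The theorems hold for arbitrary values of the constants below, so radiatively corrected values may be inserted.

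**Gauge couplings.** For the electron,

$$g^\gamma_\eta=-e,\qquad g^Z_L=g_Z(s_W^2-\tfrac12),\qquad g^Z_R=g_Zs_W^2 .$$

For charginos, $G^\gamma=e$ and

$$G^{Z,L}=g_Z\big[V\mathrm{diag}(1,\tfrac12)V^\dagger-s_W^2\big],\qquad G^{Z,R}=g_Z\big[U^*\mathrm{diag}(1,\tfrac12)U^T-s_W^2\big].$$

For neutralinos, $G^\gamma=0$ and

$$G^{Z,L}=-(G^{Z,R})^*=\tfrac12g_Z\,N\,\mathrm{diag}(0,0,1,-1)N^\dagger .$$

**Higgs couplings to bosons.**

$$\kappa=g_ZM_Z\sin(\beta-\alpha),\qquad\lambda_H=gM_W\sin(\beta-\alpha)+\tfrac12g_ZM_Z\cos2\beta\sin(\beta+\alpha).$$

For $S=H^+$, $c^\gamma=e$ and $c^Z=g_Z(\frac12-s_W^2)$. For $S=A$, $c^\gamma=0$ and $c^Z=\frac i2g_Z\cos(\beta-\alpha)$.

**Neutral Yukawa couplings.** Keep the fields $h$ and $A$ in the neutral components of the doublets:

$$H_1=v_1-\frac{h\sin\alpha+iA\sin\beta}{\sqrt2},\qquad H_2=v_2+\frac{h\cos\alpha+iA\cos\beta}{\sqrt2}.$$

The chargino mass matrix $\mathcal C$ and the symmetric neutralino mass matrix $\mathcal N$ have the field-dependent entries

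$$\mathcal C_{12}=gH_2^*,\qquad\mathcal C_{21}=gH_1,$$

$$\mathcal N_{23}=\frac{gH_1}{\sqrt2},\qquad\mathcal N_{24}=-\frac{gH_2^*}{\sqrt2},\qquad\mathcal N_{13}=-t_W\mathcal N_{23},\qquad\mathcal N_{14}=-t_W\mathcal N_{24}.$$

Then $Y^L=U^*(\partial_h\mathcal C)V^\dagger$ for charginos, $Y^L=N^*(\partial_h\mathcal N)N^\dagger$ for neutralinos, and $Y^R=Y^{L\dagger}$. The matrix $Y^S$ is obtained with $\partial_A$ in place of $\partial_h$.

**Charged Yukawa couplings.** In reaction 1, $Y^S=Y$. For chargino $j$ and neutralino $i$,

$$Y^L_{ji}=g\sin\beta\Big[N_{i3}U_{j1}-\frac{(N_{i2}+t_WN_{i1})U_{j2}}{\sqrt2}\Big]^*,\qquad Y^R_{ji}=g\cos\beta\Big[N_{i4}V_{j1}+\frac{(N_{i2}+t_WN_{i1})V_{j2}}{\sqrt2}\Big].$$

**Slepton couplings.** In the last column, $\xi=g_ZM_Z\sin(\alpha+\beta)$.

| Fermion and $\eta$ | Slepton | Couplings | $\tilde\lambda$ for $h$ |
|---|---|---|---|
| chargino, $L$ | $\tilde\nu_e$ | $a_j=0,\ \ b_j=gV_{j1}^*$ | $-\frac12\xi$ |
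| chargino, $R$ | none | $a_j=b_j=0$ | none |
| neutralino, $L$ | $\tilde e_L$ | $a_i=b_i=-g(N_{i2}+t_WN_{i1})^*/\sqrt2$ | $(\frac12-s_W^2)\xi$ |
| neutralino, $R$ | $\tilde e_R$ | $a_i=b_i=\sqrt2\,g\,t_WN_{i1}$ | $s_W^2\xi$ |

For the vertex $H^\pm\tilde\nu_e\tilde e_L$, $\tilde\lambda=gM_W\sin2\beta/\sqrt2$.
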